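# Constant loss – the 2nd universality of AC conductivity from a random walk with fixed steps on critical clusters

Claude

*Autonomous unpublished manuscript*

## Abstract

A random walk whose steps shrink as $1/\sqrt t$ has a logarithmic mean square displacement $M(t)$, but it ages and has no equilibrium AC response. Here the logarithm is obtained with fixed steps and fixed hopping rates, and constant loss is proved. For the walk on high-dimensional percolation clusters, $tM'(t)$ converges to an explicit constant $A$. The real part of the conductivity is asymptotically proportional to the frequency, uniformly in the window $|p-p_c|^3\ll\omega\ll1$. Below the threshold, $M$ saturates at about $3A\log(1/|p-p_c|)$. Constant loss is also proved for a critical branched network in three dimensions, where $A=1/3$.

## Introduction

In the nearly constant loss (NCL) regime of a disordered solid, the real part of the conductivity, $\sigma'(\omega)$, is almost proportional to $\omega$ and depends only weakly on temperature [1, 2]. In the time domain this corresponds to a mean square displacement (MSD) that grows like $\log t$.

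Vainas [3] observed such growth in simulations of a walk whose step at time $t$ is multiplied by $1/\sqrt t$. That walk is a discrete form of ultraslow scaled Brownian motion, whose MSD and ageing were calculated by Bodrova et al. [4]. The slowing down is imposed by an external clock, whereas linear response requires a stationary process.

Percolation offers a stationary candidate. Gefen, Aharony and Alexander [5] related the AC conductivity to the MSD averaged over all clusters. Above six dimensions, scaling arguments and simulations predict that this MSD is logarithmic at the threshold [6, 7]. Biroli, Charbonneau and Hu [7] also predicted a logarithmic cage size below the threshold, and a relation between the two prefactors. For mean-field gels, Broderix et al. [8] found a flat density of relaxation rates by non-rigorous methods.

The closest rigorous results concern large clusters. Kozma and Nachmias [9] determined the exponents of the walk. Blanc-Renaudie and Hutchcroft [10] obtained the scaling limit of a cluster conditioned to be large, and the corresponding limits of the walk are in [10, 11]. Gu, Hutchcroft and Li [12] found the order of the DC conductivity above the threshold. Convergence in distribution on a large cluster does not determine the AC conductivity, which is a second moment summed over clusters of all sizes.

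The present work controls that sum. It proves the bond percolation form of the predictions in [6, 7], with the exact prefactor. It also proves the stronger statement that the loss converges pointwise in frequency, uniformly across the critical window. To my knowledge neither had been proved.

## Results and Discussion

Consider first the scaled walk of [3]. Its increments are independent and centered, and each of the three coordinates moves with probability $4/5$. After a waiting time $w$,

$$\mathbb E|X_{w+t}-X_w|^2=\frac{12}{5}\sum_{k=w+1}^{w+t}\frac1k. \tag{eq. 1}$$

For $w=0$ this is the observed logarithm. For fixed $t$ it vanishes as $w\to\infty$, so the aged walker does not move at all.

The walk studied here has no clock:

a. The lattice is $\mathbb Z^d$, with a bond between $x$ and $y$ when $0<\|x-y\|_1\le L$. Either $d$ is sufficiently large (and $L=1$ is allowed), or $d>6$ and $L$ is sufficiently large, as in [10].

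b. Each bond is open independently with probability $p\in[p_c/2,(1+p_c)/2]$. Put $\varepsilon=|p-p_c|$.

c. The walker $X_t$ starts at $0$ and crosses each adjacent open bond at rate 1.

d. $M(t)=\mathbb E|X_t|^2$ is averaged over the walk and the bonds, with no conditioning.

This walk is reversible and has stationary increments. Hence $M'(t)=\int e^{-\lambda t}\nu(d\lambda)$ for a finite measure $\nu$ on $[0,\infty)$ [13]. For independent carriers of charge $q$ and density $c_0$, the linear response formula [14] reads

$$\sigma'(\omega)=\frac{c_0q^2}{k_BT}\,S(\omega),\qquad S(\omega)=\frac1{2d}\int\frac{\omega^2}{\lambda^2+\omega^2}\,\nu(d\lambda). \tag{eq. 2}$$

The loss is proportional to $S(\omega)/\omega$.

Let $n$ be the size of the cluster of the origin, and let $G$ be the Green's function of the nearest-neighbor simple random walk. At $p_c$ there are constants $a,V>0$ such that $\mathbb P(0\leftrightarrow x)\sim aG(x)$ and $\mathbb P(n\ge N)\sim\sqrt{2/(\pi VN)}$ [10]. Define

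$$A=\frac1{3aV}.$$

**Theorem 1.** For the walk a–d:

(i) If $t\to\infty$ and $\varepsilon^3t\to0$, then $tM'(t)\to A$.

(ii) If $\omega\to0$ and $\varepsilon^3/\omega\to0$, then

$$\frac{S(\omega)}{\omega}\to\frac{\pi A}{4d},\qquad \frac{d\log S}{d\log\omega}\to1 .$$

(iii) $M(t)\sim A\log t$ as $t\to\infty$, uniformly for $t\le\varepsilon^{-3}$.

(iv) For $p<p_c$, $M(t)\sim A\log\min(t,\varepsilon^{-3})$ as this minimum tends to infinity, with $t=\infty$ allowed. Moreover, $S(\omega)\le C\omega(\omega/\varepsilon^3)^{1/8}$.

The window in (ii) cannot be enlarged to $\omega\ll\varepsilon^3$. In that range the loss tends to zero for $p<p_c$, by (iv). For $p>p_c$ and $L=1$ it tends to infinity, since the DC conductivity is of order $\varepsilon^3$ [12].

The second walk is three-dimensional. Grow a family tree in which every site has an independent Poisson(1) number of children. This is the cluster of a site at the mean-field gel point. Give each bond an independent vector, uniform among the six unit vectors $\pm e_1,\pm e_2,\pm e_3$. Place the root at $0$, and place every other site at the sum of the vectors leading to it. Sites may overlap without being joined. The walker starts at the root and crosses each adjacent bond at rate 1.

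**Theorem 2.** For this walk, as $t\to\infty$ and $\omega\to0$,

$$tM'(t)\to\frac13,\qquad M(t)\sim\frac13\log t,\qquad \frac{S(\omega)}\omega\to\frac\pi{36},\qquad \frac{d\log S}{d\log\omega}\to1 .$$

Both theorems have the same mechanism. A cluster of diameter $r$ has about $r^4$ sites and relaxes in a time of order $r^6$. The walker sits in such a cluster with probability of order $r^{-2}$, and it then contributes $r^2$ to the MSD. Every decade of relaxation times therefore contributes equally.

Replacing the hopping rate 1 by $\gamma$ replaces $S(\omega)$ by $\gamma S(\omega/\gamma)$, which leaves the limit of $S(\omega)/\omega$ unchanged. A thermally activated rate thus moves the frequency window but does not enter the amplitude. This agrees with the weak temperature dependence of NCL.

Theorem 1 uses the scaling limit in the preprint [10], while Theorem 2 uses only classical results. Neither theorem covers ordinary percolation on $\mathbb Z^3$, where an exponent below 1 is expected [5]. Whether this mechanism operates in a given glass remains a separate question.

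## Appendix

The sign $\lesssim$ hides a constant that depends only on the lattice. The cluster of the origin is $K$. Its Euclidean diameter is $\Delta$, its radius from $0$ in the graph distance is $H$, and its effective resistance metric is $R$. Put $\varepsilon_+=\max(p-p_c,0)$. A *$\rho$-arm* from $x$ is an open self-avoiding path from $x$ to a site at Euclidean distance at least $\rho$.

### A. Results used

**(K1)** At $p_c$, the expected number of sites within graph distance $\ell\ge1$ of $0$ is $\lesssim\ell$. Also $\mathbb P(H\ge\ell)\lesssim1/\ell$. The second bound holds uniformly over subgraphs of the lattice, and hence for all $p\le p_c$ [9].

**(K2)** For $p\le p_c$, the probability of a $\rho$-arm from $0$ is $\lesssim\rho^{-2}e^{-c\sqrt\varepsilon\rho}$ [15, 16, 17].

**(K3)** Let $\mathbb N$ be the canonical measure of the continuum random tree with Brownian embedding $\Phi$, normalized as in [10]. It has the following standard properties.

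- The mass $m$ has density $(2\pi)^{-1/2}m^{-3/2}$.
- Given $m$, the tree is the unit-mass tree with distances multiplied by $m^{1/2}$ and positions by $m^{1/4}$.
- In the unit-mass tree, two uniform points are at mean distance $\sqrt{\pi/2}$.
- Given the tree, $\Phi$ is centered Gaussian, and $\mathbb E|\Phi(x)-\Phi(y)|^2$ is the tree distance.

Put $v=a^2Vr^4$. At $p_c$, for each $\delta>0$ and as $r\to\infty$,

$$aVr^2\,\mathbb P(n\ge\delta v)\to\mathbb N(m\ge\delta).$$

Equip $K$ with the metric $R/(C_{\rm res}r^2)$, the counting measure divided by $v$, and the embedding $x\mapsto x/r$, where $C_{\rm res}>0$ is a lattice constant. Conditionally on $n\ge\delta v$, this space converges in law to $\mathbb N(\cdot\mid m\ge\delta)$ in the Gromov–Hausdorff–Prokhorov topology with embedding [10, Theorems 1.6 and 6.1], restated in [11, Theorem 2.1].

**(K4)** Call an event $\mathcal B$ *invariant* if it depends only on $K$ up to translation. Let $g(x)-x$ be a bounded, translation covariant function of the bonds. Then [13]

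$$\frac d{dt}\mathbb E\big[|g(X_t)-g(0)|^2;\mathcal B\big]$$

is the Laplace transform of a positive measure of mass $\mathbb E[\sum_{y:\,0y\text{ open}}|g(y)-g(0)|^2;\mathcal B]$. In particular, $M_{\mathcal B}(t)=\mathbb E[|X_t|^2;\mathcal B]$ is concave, so $tM_{\mathcal B}'(t)\le M_{\mathcal B}(t)$.

I also use the mass transport principle: given a finite cluster up to translation, the origin is uniform in it.

### B. The relaxation spectrum of one cluster

Take a finite cluster or a continuum tree, with metric $R$, measure $\mu$ of mass $m$, and embedding $\iota$. Let $\Pi$ subtract the $\mu$-mean, and define on $L^2(\mu)$

$$\Gamma h=-\tfrac12\,\Pi\int R(\cdot,y)\,(\Pi h)(y)\,\mu(dy).$$

For a graph with counting measure, $\Gamma$ is the pseudo-inverse of the Laplacian, because $R(x,y)=\Gamma_{xx}+\Gamma_{yy}-2\Gamma_{xy}$. Its nonzero eigenvalues are the relaxation times. For $K$ they are at most $nH$.

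Let $\phi_j$ be an orthonormal eigenbasis of $\Gamma$, with eigenvalues $u_j$, and set

$$\eta=\frac2m\sum_j|\langle\Pi\iota,\phi_j\rangle|^2\,\delta_{u_j}.$$

The total mass $|\eta|$ is the mean square separation of two uniform points, so $|\eta|\le\Delta^2$. The walk on $K$ with a uniform starting point has MSD

$$M_K(t)=\int(1-e^{-t/u})\,\eta(du).$$

Put $f(z)=ze^{-z}$, with $f(\infty)=0$, and $F=tM_K'(t)=\int f(t/u)\,\eta(du)$. By mass transport, $tM'_{\mathcal B}(t)=\mathbb E[F;\mathcal B]$ for invariant $\mathcal B\subset\{n<\infty\}$. Since $ze^{-z}$ and $e^{-z}$ are both at most $\min(1,1/z)$,

$$\max\{F,\ M_K(\infty)-M_K(t)\}\le\Delta^2\min(1,nH/t). \tag{eq. 3}$$

*Continuity.* The $k$th moment of $\eta$ is $(2/m)\langle\Pi\iota,\Gamma^k\Pi\iota\rangle$. Up to a power of $m$, this is the integral of a fixed polynomial in the distances and positions of finitely many points. The moments therefore converge along any sequence that converges in the topology of (K3). The supports stay bounded, since $\|\Gamma\|\le m\max R$. So $\eta$ converges weakly, and $\int f(1/u)\,\eta(du)$ converges.

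*The limiting value.* Suppose that $\iota$ is random, with $\mathbb E|\iota(x)-\iota(y)|^2=R(x,y)$. Then $\mathbb E[\Pi\iota(x)\cdot\Pi\iota(y)]$ is the kernel of $\Gamma$. Averaging over $\iota$ gives

$$\bar\eta=\frac2m\sum_ju_j\,\delta_{u_j}. \tag{eq. 4}$$

This applies to $\Phi$, and shows that $\eta(\{0\})=0$ for the continuum tree.

Let $\eta_1$ belong to the unit-mass tree. At mass $m$, the measure $\eta$ is the image of $m^{1/2}\eta_1$ under $u\mapsto m^{3/2}u$. Substituting $z=m^{-3/2}/u$ gives

$$\mathbb N\Big[\int f(1/u)\,\eta(du)\Big]=\frac{1}{\sqrt{2\pi}}\,\mathbb E\!\int\!\eta_1(du)\!\int_0^\infty\! f\Big(\frac{m^{-3/2}}u\Big)\frac{dm}m=\frac1{\sqrt{2\pi}}\cdot\sqrt{\frac\pi2}\cdot\frac23=\frac13. \tag{eq. 5}$$

### C. Three lemmas

The first lemma uses the entropy comparison of [19]. Suppose that an algorithm decides an event $\mathcal B$ by revealing a bounded number $Q$ of bonds, one at a time. By the chain rule, the relative entropy of its record under $p_c$ with respect to $p$ is $\lesssim\varepsilon^2\mathbb E_{p_c}Q$. Relative entropy dominates the squared Hellinger distance, so

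$$\Big|\sqrt{\mathbb P_p(\mathcal B)}-\sqrt{\mathbb P_{p_c}(\mathcal B)}\Big|\lesssim\varepsilon\sqrt{\mathbb E_{p_c}Q}. \tag{eq. 6}$$

**Lemma 1.** For all $\rho>0$,

$$\mathbb P(n\ge\rho^4)+\mathbb P(H\ge\rho^2)+\mathbb P(\Delta\ge\rho)\lesssim\rho^{-2}+\varepsilon_+ .$$

*Proof.* For $p\le p_c$, use (K1), (K2) and the critical volume tail. Note that $\Delta\ge\rho$ forces a $\rho/2$-arm from $0$.

For $p>p_c$ and $1\le\rho\le\varepsilon^{-1/2}$, use three explorations of $K$: until $\rho^4$ sites are found, up to graph distance $\rho^2$, and inside the Euclidean ball of radius $\rho/2$. Each has $\mathbb E_{p_c}Q\lesssim\rho^2$, by the volume tail, (K1) and the two-point function, respectively. Now apply eq. 6. Larger $\rho$ follow by monotonicity in $\rho$, and $\rho<1$ is trivial. ∎

The second lemma is the main estimate. It puts weights on a backbone, an idea used in [20] for planar percolation. A related test function for the DC conductivity is discussed heuristically in [12].

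**Lemma 2.** Let $\rho\ge L$ and $\varepsilon_+\rho^2\le1$. For every invariant event $\mathcal B$ and every $N$,

$$tM'_{\mathcal B}(t)\lesssim\rho^2\,\mathbb P(\mathcal B)+t\rho^{-6}, \tag{eq. 7}$$

$$\mathbb P(\Delta\ge16\rho,\ n\le N)\lesssim N\rho^{-6}. \tag{eq. 8}$$

*Proof.* All arms are $\rho$-arms.

*Step 1: short arms are rare.* For $\ell\ge1$,

$$\mathbb P(\text{there is an arm from }0\text{ with at most }\ell\text{ bonds})\lesssim\rho^{-2}e^{-c\rho/\sqrt\ell}.$$

For $\ell\ge\rho^2$ this follows from Lemma 1. Otherwise put $p'=p_c(1-1/(2\ell))$. If $p\le p'$, use monotonicity and (K2) at $p'$. If $p>p'$, retain each open bond with probability $p'/p$. Since $p-p'\le2/\ell$, a given path of at most $\ell$ bonds survives with probability at least $(p'/p)^\ell\gtrsim1$. Then (K2) at $p'$ again gives the bound.

*Step 2: the weights.* For an open bond $e$, let $\ell(e)$ be the least $\ell$ such that the two endpoints of $e$ have bond-disjoint arms, one of which has at most $\ell$ bonds. Put $w(e)=\rho/\ell(e)$. Put $w(e)=0$ if $e$ is closed or has no such arms. The BK inequality, Lemma 1 and Step 1 give

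$$\mathbb P\big(w(e)\ge s/\rho\big)\lesssim\rho^{-4}e^{-c\sqrt s}\qquad(s>0).$$

Integrating over $s$ gives $\mathbb Ew(e)\lesssim\rho^{-5}$ and $\mathbb Ew(e)^2\lesssim\rho^{-6}$.

*Step 3: long paths are heavy.* Take an open self-avoiding path from $x$ to $y$, and put $k=\lfloor|x-y|/(4\rho)\rfloor$. For $0\le i\le k$, let $z_i$ be its first site at distance at least $4\rho i$ from $x$. Bonds have length at most $L\le\rho$, so $|z_{i+1}-z_i|\ge3\rho$.

Fix $1\le i\le k-2$, and let the segment from $z_i$ to $z_{i+1}$ have $b$ bonds. Let $e=uu'$ be one of them, with $u$ before $u'$. The part of the path up to $u$ contains $z_{i-1}$ and $z_i$, so it contains an arm from $u$. The part from $u'$ onward contains $z_{i+1}$ and $z_{i+2}$, so it contains an arm from $u'$. These arms are bond-disjoint.

Also $|z_i-u|+|u'-z_{i+1}|\ge2\rho$, so one of the two arms can be taken inside the segment. Thus $\ell(e)\le b$, and the segment has total weight at least $\rho$.

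Let $d_w(x,y)$ be the infimum of the weights of open paths from $x$ to $y$. Summing over the segments gives

$$|x-y|\le4\,d_w(x,y)+12\rho. \tag{eq. 9}$$

*Step 4: the test function.* For each coordinate $i$, set

$$g_i(x)=\inf\{y_i+4d_w(x,y):\ y\leftrightarrow x\}.$$

By eq. 9, $x_i-12\rho\le g_i(x)\le x_i$. Across an open bond $e$, the function $g_i$ changes by at most $4w(e)$. So (K4) and Step 2 give $\mathbb E|g(X_t)-g(0)|^2\lesssim t\rho^{-6}$. Since $|X_t|^2\lesssim\rho^2+|g(X_t)-g(0)|^2$ and $tM'_{\mathcal B}\le M_{\mathcal B}$, eq. 7 follows.

Finally, if $\Delta\ge16\rho$, then $\sum_{e\in K}w(e)\ge\rho$ by eq. 9. The probability in eq. 8 is therefore at most

$$\frac N\rho\,\mathbb E\Big[\frac1n\sum_{e\in K}w(e);\ n\le N\Big]\le\frac N\rho\,\mathbb E\sum_{e\ni0}w(e)\lesssim N\rho^{-6},$$

where the first inequality is mass transport. ∎

**Lemma 3.** If $\varepsilon_+\rho_0^2\le1$, then

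$$\mathbb E\big[\Delta^2\min(1,nH/t);\ \Delta\le\rho_0\big]\lesssim(\rho_0^6/t)^{1/4}+\varepsilon_+\rho_0^2 .$$

*Proof.* Consider the event $\rho/2<\Delta\le\rho$, where $\rho=2^{-i}\rho_0$, and put $y=(t/\rho^6)^{1/4}$. Either $nH/t\le1/y$, or $n>y^2\rho^4$, or $H>y\rho^2$. By Lemma 1, this event contributes $\lesssim1/y+\varepsilon_+\rho^2$. Sum over $i\ge0$. ∎

### D. Proof of Theorem 1

**Part (i).** Define $r$ by $t=C_{\rm res}r^2v$, so that $t$ is a constant times $r^6$. Then $r\to\infty$ and $\varepsilon r^2\to0$.

Fix $\beta\in(0,1)$. Taking $\rho=\beta^{-1/8}r$ in eq. 7 shows that, for large $r$ and invariant $\mathcal B$,

$$\mathbb P(\mathcal B)\lesssim\beta r^{-2}\quad\Longrightarrow\quad tM'_{\mathcal B}(t)\lesssim\beta^{3/4}. \tag{eq. 10}$$

Fix $\delta\in(0,1)$, and split $tM'(t)$ over four invariant events.

1. *$n>v/\delta$, including $n=\infty$.* By Lemma 1 the probability is $\lesssim\delta^{1/2}r^{-2}$ for large $r$. By eq. 10 the contribution is $\lesssim\delta^{3/8}$.
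2. *$n<\delta v$ and $\Delta\ge16\delta^{1/12}r$.* By eq. 8 the probability is $\lesssim\delta^{1/2}r^{-2}$. The contribution is again $\lesssim\delta^{3/8}$.
3. *$n<\delta v$ and $\Delta<16\delta^{1/12}r$.* By eq. 3 and Lemma 3 the contribution is $\lesssim\delta^{1/8}+o(1)$.
4. *$\mathcal B_\delta=\{\delta v\le n\le v/\delta\}$.* This is the main term.

Fix $\Lambda>1$. Since $F\le\Delta^2$, Lemma 1 gives $\mathbb P(\mathcal B_\delta,\,F>\Lambda r^2)\lesssim\Lambda^{-1}r^{-2}$ for large $r$. By eq. 10, replacing $F$ by $\min(F,\Lambda r^2)$ on $\mathcal B_\delta$ changes the expectation by $\lesssim\Lambda^{-3/4}$. The truncated expectation equals

$$r^2\int_0^\Lambda\mathbb P_p(\mathcal B_\delta,\ F>sr^2)\,ds .$$

Each event in this integral is decided by exploring $K$ until it is exhausted or more than $v/\delta$ sites are found. Here $\mathbb E_{p_c}Q\lesssim\delta^{-1/2}r^2$, and the critical probability of the event is $\lesssim\delta^{-1/2}r^{-2}$. Since $\varepsilon r=o(1/r)$, eq. 6 shows that replacing $p$ by $p_c$ changes each probability by $o(r^{-2})$, uniformly in $s$.

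By the choice of $r$, the quantity $F/r^2$ equals $\int f(1/u)\,\eta(du)$ for the rescaled cluster of (K3). The mass has no atoms under $\mathbb N$. So (K3) and the continuity shown in section B imply that the truncated expectation converges to

$$\frac1{aV}\,\mathbb N\Big[\min\Big(\Lambda,\int f(1/u)\,\eta(du)\Big);\ \delta\le m\le1/\delta\Big].$$

Let $\Lambda\to\infty$ and then $\delta\to0$. By monotone convergence and eq. 5, $tM'(t)\to1/(3aV)=A$.

**Part (iii).** By (i), for each $\zeta>0$ there are $t_0$ and $\theta\in(0,1)$ such that $|sM'(s)-A|\le\zeta$ whenever $t_0\le s\le\theta\varepsilon^{-3}$. The function $M'$ is decreasing and bounded uniformly in $p$. Taking $\zeta=1$ and using $M'(s)\le M'(\theta s)$, we get $sM'(s)\lesssim1$ for all $s\le\varepsilon^{-3}$.

Now integrate $M'$ up to $t$. For any fixed $\zeta$, the ranges $s\le t_0$ and $\theta\varepsilon^{-3}\le s\le\varepsilon^{-3}$ contribute a bounded amount. This proves (iii). The bound on $sM'(s)$ also gives

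$$\nu([0,\lambda])\le e\,M'(1/\lambda)\lesssim\lambda\qquad(\lambda\ge\varepsilon^3,\ \lambda>0). \tag{eq. 11}$$

**Part (ii).** Put $\nu_\omega([0,x])=\omega^{-1}\nu([0,\omega x])$. Its Laplace transform at $s>0$ is $\omega^{-1}M'(s/\omega)$, which tends to $A/s$ by (i). By the continuity theorem for Laplace transforms, $\nu_\omega\to A\,dx$ vaguely on $[0,\infty)$.

By eq. 11, $\nu_\omega([0,x])\lesssim x$ for $x\ge1$. Hence the integrals of continuous functions that are $O(x^{-2})$ at infinity converge. From eq. 2,

$$\frac{2d\,S(\omega)}\omega=\int\frac{\nu_\omega(dx)}{1+x^2}\to\frac{\pi A}2,\qquad 2d\,S'(\omega)=\int\frac{2x^2\,\nu_\omega(dx)}{(1+x^2)^2}\to\frac{\pi A}2 .$$

Both claims follow.

**Part (iv).** Let $p<p_c$ and $\theta=\varepsilon^3t\ge1$. Put $\rho_0=\theta^{1/12}\varepsilon^{-1/2}$. By (K2), $\mathbb E[\Delta^2;\Delta>\rho_0]\lesssim\exp(-c\theta^{1/12})$. Together with eq. 3 and Lemma 3, this gives

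$$M(\infty)-M(t)\lesssim(\varepsilon^3t)^{-1/8}.$$

The case $\theta=1$, combined with (iii), proves the asymptotics of $M$.

Next, $M(\infty)-M(t)=\int\lambda^{-1}e^{-\lambda t}\nu(d\lambda)$. Taking $t=1/\lambda$ gives $\nu([0,\lambda])\lesssim\lambda(\lambda/\varepsilon^3)^{1/8}$ for $\lambda\le\varepsilon^3$. By eq. 11 the same bound holds for larger $\lambda$. Integration by parts in eq. 2 gives the bound on $S$. ∎

### E. Proof of Theorem 2

The following facts about the Poisson(1) tree are classical.

- Its size satisfies $\mathbb P(n=k)\sim(2\pi)^{-1/2}k^{-3/2}$.
- Its height is at least $j$ with probability $\lesssim1/j$.
- Given $n$, it is a uniform labelled tree with a uniform root, so mass transport applies.
- Given $n$, two uniform sites are at distance at least $j$ with probability at most $e^{-j^2/(2n)}$.
- With distances divided by $\sqrt n$, it converges to the unit-mass tree of (K3) [18].

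On a tree, $R$ is the graph distance. The independent unit steps give $\mathbb E|\iota(x)-\iota(y)|^2=R(x,y)$. So eq. 4 applies, and

$$tM'(t)=\mathbb E\bar F,\qquad \bar F=\int f(t/u)\,\bar\eta(du)=\frac{2t}n\sum_{u_j>0}e^{-t/u_j}.$$

The total mass $|\bar\eta|=(2/n)\operatorname{tr}\Gamma$ is the mean distance between two sites. Hence $\mathbb E[|\bar\eta|^2\mid n]\lesssim n$. Put $t=r^6$ and fix $\delta\in(0,1)$.

*Small trees.* Since $e^{-z}\le z^{-2}$,

$$\bar F\le\frac{2(\operatorname{tr}\Gamma)^2}{nt}=\frac{n|\bar\eta|^2}{2t}.$$

Thus $\mathbb E[\bar F\mid n]\lesssim n^2/t$, and the sizes $n<\delta r^4$ contribute $\lesssim\delta^{3/2}$.

*Large trees.* Let $\mathcal L\ge0$ be the graph Laplacian, and let $B(x,k)$ be the ball of graph radius $k$. For any function $h$ and any $y\in B(x,k)$,

$$h(x)^2\le2h(y)^2+2k\langle h,\mathcal Lh\rangle .$$

Averaging over $y$, and using $te^{-\lambda t}\le(\lambda+1/t)^{-1}$, gives

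$$t\,e^{-t\mathcal L}(x,x)\le(\mathcal L+1/t)^{-1}(x,x)=\sup_h\frac{h(x)^2}{\langle h,\mathcal Lh\rangle+\|h\|^2/t}\le2k+\frac{2t}{|B(x,k)|}. \tag{eq. 12}$$

Take $j=\lceil r^2\rceil$ and $k=8j$. Let $J$ be the number of bonds whose removal leaves two trees that both have height at least $j$ from the endpoints of the bond.

Choose a maximal set of sites with mutual distances greater than $4j$. Their balls of radius $4j$ cover the tree, and each such ball contributes at most 1 to $\sum_x1/|B(x,8j)|$. If there are at least two chosen sites, follow a geodesic from each one toward another. Its bonds numbered $j+1,\dots,2j$ are counted by $J$. They lie in the ball of radius $2j$ about the chosen site, and these balls are disjoint. Therefore

$$\sum_x\frac1{|B(x,8j)|}\le1+\frac Jj. \tag{eq. 13}$$

By mass transport, $2\,\mathbb E[J/n;\,n>N]$ is the expected number of bonds at the root that are counted by $J$, on the event $n>N$. The subtrees of the root form a Poisson process. By the Mecke formula, this number is the probability that two independent trees both have height at least $j$ and have total size greater than $N$. One of the two must then have size greater than $N/2$, so this probability is $\lesssim j^{-1}N^{-1/2}$.

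With $N=r^4/\delta$, eqs. 12 and 13 give

$$\mathbb E[\bar F;\,n>N]\lesssim jN^{-1/2}+tN^{-3/2}+tj^{-2}N^{-1/2}\lesssim\delta^{1/2}.$$

*Intermediate trees.* On $\delta\le n/r^4\le1/\delta$, rescale distances by $r^{-2}$ and mass by $r^{-4}$. Then $r^2$ times the law of the tree converges to $\mathbb N$, restricted to $\delta\le m\le1/\delta$.

The moments of $\bar\eta$ are $(2/m)\operatorname{tr}\Gamma^{k+1}$, which are integrals of polynomials in distances. The continuity argument of section B therefore applies to $\bar\eta$. Also, $\bar F/r^2\le|\bar\eta|/r^2$ is conditionally bounded in $L^2$, so expectations converge. Letting $\delta\to0$ and using eq. 5 gives $tM'(t)\to1/3$.

Integration gives $M(t)\sim\frac13\log t$. The proof of Theorem 1(ii), with $\varepsilon=0$, $d=3$ and $A=1/3$, gives the two remaining limits. ∎
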